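\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{open}{Question}

\def\P{\mathcal{P}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\O{\mathcal{O}}
\def\led{\mathrm{led}}
\def\sat{\mathrm{sat}}
\def\lo#1{\underline{#1}}
\def\up#1{\overline{#1}}

\title{Linear Extension Diameter of Posets\\ of Width 4 and Dimension 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
How many pairs of elements can two linear extensions of a given poset put in opposite orders? Brightwell and Massow proved that finding this number, the linear extension diameter, is NP-hard in general and takes polynomial time for posets of width~3. We settle all remaining widths: the problem is NP-complete for posets of width~4, even if their dimension is at most~3. Unless $\mathrm{P}=\mathrm{NP}$, neither bound can be lowered.
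\end{abstract}

\section{Introduction}\label{intro}

Let $L_1$ and $L_2$ be linear extensions of a finite poset $\P$. An unordered pair of elements is a \emph{reversal} if $L_1$ and $L_2$ order it differently, and the number of reversals is the \emph{distance} between $L_1$ and $L_2$. The largest distance that occurs is the \emph{linear extension diameter} $\led(\P)$, introduced by Felsner and Reuter~\cite{FR}. A pair attaining it is \emph{diametral}. We study the decision problem \textsc{Linear Extension Diameter}: given $\P$ and an integer~$k$, is $\led(\P)\ge k$?

Two parameters are natural here. The \emph{width} of $\P$ is the size of a largest antichain. The \emph{dimension} is the least number of linear extensions whose intersection is $\P$. If the dimension is at most~2, then some two linear extensions disagree on every incomparable pair, and $\led(\P)$ is found by counting these pairs. In higher dimension the proportion of incomparable pairs that can be reversed may be small, see~\cite{BK}.

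Brightwell and Massow~\cite{BM} proved that \textsc{Linear Extension Diameter} is NP-complete, and that it can be solved in polynomial time for posets of width~3. This leaves the question of what happens for a larger fixed width. There is reason to expect a polynomial algorithm. A poset of bounded width has only polynomially many downsets, and dynamic programming handles other problems on its linear extensions, such as counting them or finding the jump number~\cite{CP}. As far as we know, the complexity has not been determined for any fixed width $w\ge4$ or any fixed dimension $d\ge3$. We decide all these cases.

\begin{theorem}\label{main}
\textsc{Linear Extension Diameter} is NP-complete for posets that have width at most~$4$ and dimension at most~$3$. This remains so if a partition into four chains and three linear extensions with intersection $\P$ are part of the input.
\end{theorem}

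Our counting of reversals by classes loosely follows Felsner and Massow~\cite{FM}, who determined the linear extension diameter of downset lattices of 2-dimensional posets. They sort the pairs of elements into classes, each governed by components that can be switched independently between two states. They bound the number of reversals in every class separately, and then exhibit two linear extensions meeting all the bounds at once. To prove hardness, we design a poset with one switch for each vertex of a graph. Every setting of the switches meets the bounds of all classes but those of one kind, and these record how many edges of the graph are satisfied. Our classes are so small that a direct argument replaces the correlation inequality used in~\cite{FM}.

In Section~\ref{sec_layered} we introduce a satisfiability problem on layered graphs and show that it is NP-hard. In Section~\ref{sec_posets} we turn a layered graph into a poset and find an exact formula for its linear extension diameter.

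\section{Layered Graphs}\label{sec_layered}

The graphs we need are those that can be drawn without crossings on horizontal lines, with every edge joining two consecutive lines. Only the resulting orders of the vertices and edges matter.

\begin{definition}\label{def_layered}
A \emph{layered graph} is a simple graph $H$ without isolated vertices, together with the following data.
\begin{enumerate}
\item The vertices are partitioned into linearly ordered, possibly empty \emph{levels} $V_1,\dots,V_h$. Every edge has its \emph{lower end} in some $V_i$ and its \emph{upper end} in $V_{i+1}$. The edges between $V_i$ and $V_{i+1}$ form the set $E_i$.
\item Each $E_i$ is linearly ordered. If $e$ precedes $e'$ in $E_i$, then the lower end of $e$ equals or precedes that of $e'$, and the same holds for the upper ends.
\item Each \emph{cell} $c=(v,e)$, where $v$ is an end of the edge $e$, has a label $\ell(c)\in\{0,1\}$.
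\end{enumerate}
\end{definition}

An \emph{assignment} is a map $\varphi$ from the vertices to $\{0,1\}$. It lets $v$ \emph{support} an incident edge $e$ if $\varphi(v)=\ell(v,e)$, and it \emph{satisfies} $e$ if both ends support~$e$. We write $\sat(\varphi)$ for the number of satisfied edges and $\sat(H)$ for its maximum over all assignments.

We rely on two published results. Deciding whether a planar graph has an independent set of a given size is NP-complete~\cite{GJS}. A planar graph on $n$ vertices has a crossing-free straight-line drawing with integer coordinates of size $O(n)$, and such a drawing can be found in polynomial time~\cite{FPP}. Let $\alpha(G)$ denote the independence number of $G$.

\begin{proposition}\label{prop_layered}
From a planar graph $G$ one can compute in polynomial time a layered graph $H$ and an integer $t$ with $\sat(H)=t+\alpha(G)$.
\end{proposition}

\begin{proof}
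Attach a new leaf to every vertex of $G$, and take a straight-line drawing of the resulting planar graph with integer coordinates in $[0,N)$. After the affine map $(x,y)\mapsto(x,Ny+x)$, no two vertices have the same height. Draw a horizontal line through each vertex, and number the lines from the bottom up. While doing so, insert an extra line just below a vertex whenever this is needed to give the vertices of $G$ even numbers and the new leaves odd numbers.

Subdivide each edge wherever it crosses a line, and call the result $H$. The lines are its levels, ordered from left to right. Order $E_i$ by the points in which its edges meet a horizontal line between the levels $i$ and $i+1$. As there are no crossings, the first two conditions of Definition~\ref{def_layered} hold. Each edge of $G$ has become a path of even length, and each edge to a new leaf has become a path of odd length.

Give the two cells at a subdivision vertex different labels. At a vertex of $G$, give label~0 to the cells on even paths and label~1 to the cell on the odd path. The cell at a new leaf gets label~1.

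We may assume that an optimal assignment has value~1 on all new leaves. Fix $\varphi$ on the vertices of $G$, and let $I$ be the set of those with value~1. The paths can now be optimized independently. An inner vertex of a path supports exactly one of its two edges, and we are free to choose which. So the sets of edges of a path that can be satisfied together are the matchings that avoid any end edge not supported by its end vertex.

A path with $r$ edges has a largest matching of size $\lceil r/2\rceil$. Hence a path of length $2k$ contributes $k-1$ if both its ends are in $I$, and $k$ otherwise. A path of length $2k+1$ contributes $k+1$ if its end in $G$ lies in $I$, and $k$ otherwise. Let $t$ be the sum of the numbers $k$ over all paths, and let $e(I)$ count the edges of $G$ inside~$I$. Then
\[
\sat(H)=t+\max_I\,\bigl(|I|-e(I)\bigr).
\]
Deleting one end of each edge inside $I$ leaves an independent set of size at least $|I|-e(I)$. Thus the maximum equals $\alpha(G)$.
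\end{proof}

\section{Posets of Width 4}\label{sec_posets}

Throughout this section $H$ is a layered graph with $m\ge1$ edges, and thus with $2m$ cells. In Section~\ref{subsec_constr} we build a poset from $H$ and bound its width and dimension. In Section~\ref{subsec_comp} we express its linear extension diameter in terms of $\sat(H)$.

It is convenient to give the elements of a poset $\P$ positive integer weights $\omega(x)$. The \emph{weight} of a pair $\{x,y\}$ is $\omega(x)\omega(y)$, and the \emph{weighted distance} between two linear extensions is the total weight of their reversals. Let $\P^\omega$ arise from $\P$ by replacing each element $x$ with a chain of $\omega(x)$ elements. Chain partitions of $\P$, and families of linear extensions with intersection $\P$, carry over to $\P^\omega$. The use of weights and the following lemma go back to~\cite{FR}; we include a proof.

\begin{lemma}\label{lem_weights}
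The largest weighted distance between two linear extensions of $\P$ equals $\led(\P^\omega)$.
\end{lemma}

\begin{proof}
Replacing each element by its chain turns two linear extensions of $\P$ at weighted distance $k$ into two linear extensions of $\P^\omega$ at distance $k$.

Conversely, take two linear extensions of $\P^\omega$. Choose one element from each chain, uniformly and independently, and restrict to the chosen elements. This yields two linear extensions of $\P$. A reversal between the chains of $x$ and $y$ is chosen with probability $1/(\omega(x)\omega(y))$, and it then has weight $\omega(x)\omega(y)$. So the expected weighted distance is the original distance.
\end{proof}

\subsection{Constructing the Poset}\label{subsec_constr}

For an edge $e$, let $\lo e$ be the cell at its lower end and $\up e$ the cell at its upper end. Each cell $c$ gives rise to two elements $c^0$ and $c^1$ of weight~1. We group these $4m$ elements in two ways, by vertices and by edges.

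List the cells at a vertex $v$ as follows: first those of the form $\up e$, then those of the form $\lo e$, each kind in the order of its edges. If this list is $c_1,\dots,c_r$, let $\A_v$ be the disjoint union of the two chains
\[
c_1^0<\dots<c_r^0 \qquad\text{and}\qquad c_1^1<\dots<c_r^1 .
\]
We call them \emph{side}~0 and \emph{side}~1 of $v$. This is the switch belonging to $v$: either side may come first.

For an edge $e$, put $a_e=\ell(\lo e)$ and $b_e=1-\ell(\up e)$. Let $\B_e$ be the poset on the four elements of $\lo e$ and $\up e$ whose relations are
\[
\lo e^{\,a}<\up e^{\,b}\qquad\text{for all }(a,b)\neq(a_e,b_e).
\]
We call $\{\lo e^{\,a_e},\up e^{\,b_e}\}$ the \emph{loose pair} of $e$. Each element of $\lo e$ is below some element of $\up e$, and each element of $\up e$ is above some element of $\lo e$. Exactly one linear extension of $\B_e$ puts $\up e^{\,b_e}$ before $\lo e^{\,a_e}$, namely
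\begin{equation}\label{eq_loose}
\lo e^{\,1-a_e},\quad \up e^{\,b_e},\quad \lo e^{\,a_e},\quad \up e^{\,1-b_e}.
\end{equation}
Note that in~\eqref{eq_loose} the later element of each of the two cells $c$ is $c^{\ell(c)}$.

We write $\oplus$ for the ordinal sum, in which every summand lies entirely below the following ones. Let $\A_i$ be the ordinal sum of the $\A_v$ with $v\in V_i$, and let $\B_i$ be the ordinal sum of the $\B_e$ with $e\in E_i$, both in the given orders. Finally, we add \emph{spacers} $p_1,\dots,p_h$ and $q_1,\dots,q_h$, each of weight $4m$.

\begin{definition}\label{def_poset}
The weighted poset $\P$ is the intersection of the two orders
\begin{align*}
\P_1&=(\A_1\oplus q_1\oplus p_1)\oplus(\A_2\oplus q_2\oplus p_2)\oplus\dots\oplus(\A_h\oplus q_h\oplus p_h),\\
\P_2&=p_1\oplus(\B_1\oplus p_2\oplus q_1)\oplus\dots\oplus(\B_{h-1}\oplus p_h\oplus q_{h-1})\oplus q_h .
\end{align*}
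\end{definition}

The elements of $\A_i$ lie in $\B_{i-1}$ or $\B_i$, and those of $\B_i$ lie in $\A_i$ or $\A_{i+1}$. From this one reads off that the following relations hold in both $\P_1$ and $\P_2$, and hence in $\P$, whenever the indices are in range:
\begin{equation}\label{eq_spacers}
\begin{gathered}
\A_i<q_i,\qquad p_i<\A_{i+1},\qquad \B_i<p_{i+1},\qquad q_i<\B_{i+1},\\
p_i<p_{i+1},\qquad q_i<q_{i+1}.
\end{gathered}
\end{equation}
All relations of $\B_e$ hold in $\P$ as well, since $\P_1$ puts $\lo e$ below $\up e$.

\begin{lemma}\label{lem_width}
The poset $\P$ has a partition into four chains, and it is the intersection of three linear extensions. Both can be found in polynomial time.
\end{lemma}

\begin{proof}
List all edges, starting with $E_1$, then $E_2$, and so on. Fix $b\in\{0,1\}$. In the order of this list, the elements $\up e^{\,b}$ form a chain of $\P_2$. They form the same chain in $\P_1$. Indeed, if $e$ precedes $e'$, then either the upper end of $e$ lies in a lower level than that of $e'$, or it comes earlier in the same level, or the two ends coincide. In the last case $\up e^{\,b}<\up{e'}^{\,b}$ holds by the definition of $\A_v$. In the same way, the elements $\lo e^{\,b}$ form a chain of~$\P$.

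In both $\P_1$ and $\P_2$, the spacer $p_i$ lies above $\up e^{\,0}$ if $e\in E_j$ with $j<i$, and below it otherwise. Likewise $q_i$ lies above $\lo e^{\,0}$ if $e\in E_j$ with $j\le i$, and below it otherwise. So the $p_i$ can be added to one of our four chains and the $q_i$ to another.

For $b\in\{0,1\}$, let $K_b$ be the linear extension of $\P_1$ in which side $b$ of every vertex entirely precedes the other side. Then $K_0\cap K_1=\P_1$. Let $M$ be the linear extension of $\P_2$ that orders every $\B_e$ as in~\eqref{eq_loose}. All three extend~$\P$.

Suppose that $x<y$ in $K_0$, $K_1$ and $M$. Then $x<y$ in $\P_1$, and it remains to show $x<y$ in $\P_2$. This follows from $x<y$ in $M$ unless $x$ and $y$ lie in a common $\B_e$. In that case $x<y$ in $\P_1$ means that $x$ belongs to $\lo e$ and $y$ to $\up e$. Since $M$ puts $\up e^{\,b_e}$ before $\lo e^{\,a_e}$, they do not form the loose pair. Hence $x<y$ in $\B_e$.
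\end{proof}

\subsection{Computing the Linear Extension Diameter}\label{subsec_comp}

Call two distinct cells $c,d$ \emph{siblings} if they are at the same vertex. When we speak of siblings $(c,d)$, we mean that $c$ is listed before $d$. The edge of $c$ then precedes the edge of $d$, so both elements of $c$ are below both elements of $d$ in $\P_2$. In particular, $c^b<d^b$ in $\P$ for $b\in\{0,1\}$.

A pair is incomparable in $\P$ if and only if it is incomparable in $\P_1$, or incomparable in $\P_2$, or ordered oppositely by the two. So the incomparable pairs of $\P$ are partitioned into the following classes.
\begin{itemize}
\item For each cell $c$, the class $\C_c$ consists of the pair $\{c^0,c^1\}$.
\item For siblings $(c,d)$, the class $\C_{c,d}$ consists of $\{c^0,d^1\}$ and $\{c^1,d^0\}$.
\item For each edge $e$, the class $\C_e$ consists of the loose pair of $e$.
\item The class $\O$ consists of the \emph{opposed} pairs, those with $x<y$ in $\P_1$ and $y<x$ in $\P_2$.
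\end{itemize}
Let $z$ be the total weight of the opposed pairs, and let $s=\sum_v\binom{\deg v}{2}$ be the number of pairs of siblings. All incomparable pairs outside $\O$ have weight~1.

We begin with the lower bound.

\begin{proposition}\label{prop_lower}
For every assignment $\varphi$ there are two linear extensions of $\P$ at weighted distance $z+2m+s+\sat(\varphi)$.
\end{proposition}

\begin{proof}
Let $L_1$ be the linear extension of $\P_1$ in which side $\varphi(v)$ of each vertex $v$ entirely precedes the other side.

Let $L_2$ be the following linear extension of $\P_2$. In every cell $c$ at a vertex $v$, the element $c^{\varphi(v)}$ comes later than $c^{1-\varphi(v)}$. If $e$ is not satisfied, both elements of $\lo e$ precede both elements of $\up e$. If $e$ is satisfied, $\B_e$ is ordered as in~\eqref{eq_loose}. This agrees with the rule for the cells, because the labels of $\lo e$ and $\up e$ are then the values of $\varphi$ at the ends of $e$.

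Every opposed pair is a reversal, and so is every pair $\{c^0,c^1\}$. For siblings $(c,d)$ at $v$, exactly one pair of $\C_{c,d}$ is a reversal, namely $\{c^{1-\varphi(v)},d^{\varphi(v)}\}$. The loose pair of $e$ is a reversal exactly if $e$ is satisfied.
\end{proof}

For the upper bound we first show that the spacers assign different roles to the two linear extensions. Call an ordered pair $L_1,L_2$ of linear extensions of $\P$ \emph{aligned} if, for all $i<j$, the elements of $\A_i$ precede those of $\A_j$ in $L_1$, and the elements of $\B_i$ precede those of $\B_j$ in $L_2$.

\begin{lemma}\label{lem_aligned}
If $L_1,L_2$ have the largest possible weighted distance, then $L_1,L_2$ or $L_2,L_1$ is aligned.
\end{lemma}

\begin{proof}
The pairs $\{q_i,p_i\}$ and $\{q_i,p_{i+1}\}$ are opposed and have weight $16m^2$. If one of them were not a reversal, the weighted distance would be at most $z-16m^2+\binom{4m}{2}<z$, contrary to Proposition~\ref{prop_lower}. So all of them are reversals. By symmetry we may assume that $q_1<p_1$ in $L_1$.

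Suppose that $q_i<p_i$ in $L_1$, where $i<h$. Then $q_i<p_{i+1}$ in $L_1$, and therefore $p_{i+1}<q_i$ in $L_2$. This gives $p_{i+1}<q_{i+1}$ in $L_2$, and therefore $q_{i+1}<p_{i+1}$ in $L_1$. By induction, $q_i<p_i$ in $L_1$ for all $i$, and $p_{i+1}<q_i$ in $L_2$ for all $i<h$. For $i<j$ we now obtain from~\eqref{eq_spacers}
\[
\A_i<q_i<p_i\le p_{j-1}<\A_j \ \text{ in } L_1,
\qquad
\B_i<p_{i+1}<q_i\le q_{j-1}<\B_j \ \text{ in } L_2 . \qedhere
\]
\end{proof}

Now fix an aligned pair $L_1,L_2$. For a cell $c$, define $f(c),g(c)\in\{0,1\}$ by requiring that $c^{f(c)}$ is the earlier element of $c$ in $L_1$, and $c^{g(c)}$ is the later element of $c$ in $L_2$.

The classes $\C_{c,d}$ need some care, since both of their pairs can be reversals. The next lemma shows that this is always paid for by a loss in $\O$.

\begin{lemma}\label{lem_siblings}
The total weight of the reversals in $\O$ and in all classes $\C_{c,d}$ is at most $z$ plus the number of siblings $(c,d)$ with $f(c)=f(d)$.
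\end{lemma}

\begin{proof}
Say that a linear extension \emph{crosses} the siblings $(c,d)$ if it puts $d^b$ before $c^{1-b}$ for some $b$. It then orders the four elements as
\[
c^b,\quad d^b,\quad c^{1-b},\quad d^{1-b}.
\]
Thus $b$ is unique, and the number of reversals in $\C_{c,d}$ is at most the number of linear extensions among $L_1,L_2$ that cross $(c,d)$. Moreover, if $L_1$ crosses $(c,d)$, then $f(c)=f(d)$. It therefore suffices to assign to each pair of siblings crossed by $L_2$ its own opposed pair that is not a reversal.

Let $L_2$ put $d^b$ before $c^{1-b}$, and let $e$ and $e'$ be the edges of $c$ and $d$. Since $L_1,L_2$ is aligned, $e$ and $e'$ lie in the same set $E_i$, and $e$ precedes $e'$. There are two cases.

If $c=\lo e$ and $d=\lo{e'}$, choose an element $y$ of $\up e$ that is above $c^{1-b}$ in $\P$, and put $x=d^b$. Then $x<c^{1-b}<y$ in $L_2$.

If $c=\up e$ and $d=\up{e'}$, choose an element $x$ of $\lo{e'}$ that is below $d^b$ in $\P$, and put $y=c^{1-b}$. Then $x<d^b<y$ in $L_2$.

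In both cases $x$ belongs to $\lo{e'}$, the element $y$ belongs to $\up e$, and $x<y$ in $L_2$. As $x\in\A_i$ and $y\in\A_{i+1}$, we have $x<y$ in $\P_1$ and, by alignment, in $L_1$. As $e$ precedes $e'$, we have $y<x$ in $\P_2$. So $\{x,y\}$ is opposed and is not a reversal.

The pair $\{x,y\}$ determines $e$ and $e'$. Since $H$ is simple, these edges share only one vertex, so they determine $(c,d)$. Hence different siblings receive different pairs.
\end{proof}

\begin{theorem}\label{thm_formula}
$\led(\P^\omega)=z+2m+s+\sat(H)$.
\end{theorem}

\begin{proof}
The lower bound follows from Lemma~\ref{lem_weights} and Proposition~\ref{prop_lower}. By Lemmas~\ref{lem_weights} and~\ref{lem_aligned}, it remains to bound the weighted distance of an aligned pair $L_1,L_2$.

For each vertex $v$, pick one cell $c$ at $v$ and put $\varphi(v)=f(c)$. Let $k_v$ be the number of cells at $v$ on which $f$ differs from $\varphi(v)$. Let $k=\sum_v k_v$, and let $r$ be the number of cells with $f(c)\ne g(c)$. We go through the classes.

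The pair $\{c^0,c^1\}$ is a reversal exactly if $f(c)=g(c)$. So the classes $\C_c$ contribute $2m-r$.

At a vertex $v$ there are $k_v(\deg v-k_v)$ pairs of siblings on which $f$ differs. This is at least $k_v$, because $k_v<\deg v$. By Lemma~\ref{lem_siblings}, the class $\O$ and the classes $\C_{c,d}$ together contribute at most $z+s-k$.

Finally, suppose that the loose pair of $e$ is a reversal. By alignment, $L_1$ puts $\lo e$ before $\up e$. Hence $L_2$ orders $\B_e$ as in~\eqref{eq_loose}, and $g$ agrees with $\ell$ on both cells of $e$. Thus either $\varphi$ satisfies $e$, or $e$ has a cell $c=(v,e)$ with $g(c)\ne\varphi(v)$. Such a cell has $f(c)\ne g(c)$ or $f(c)\neq\varphi(v)$, so there are at most $r+k$ of them. Different edges have different cells. Consequently the classes $\C_e$ contribute at most $\sat(\varphi)+r+k$.

In total, the weighted distance is at most
\[
(2m-r)+(z+s-k)+(\sat(\varphi)+r+k)\ \le\ z+2m+s+\sat(H). \qedhere
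\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The problem is in NP, with two linear extensions as a certificate. Given a non-empty planar graph $G$, compute $H$ and $t$ by Proposition~\ref{prop_layered} and form $\P^\omega$. This poset has $4m+8mh$ elements. It can be built in polynomial time, together with the numbers $z$ and $s$. Lemma~\ref{lem_width} supplies its four chains and its three linear extensions. By Theorem~\ref{thm_formula},
\[
\led(\P^\omega)=z+2m+s+t+\alpha(G).
\]
So the independent set problem for planar graphs reduces to our problem.
\end{proof}

Together with the algorithm of~\cite{BM} for width at most~3 and the count of incomparable pairs for dimension at most~2, this gives a complete classification.

\begin{corollary}
Fix positive integers $w$ and $d$. For posets of width at most $w$ and dimension at most $d$, \textsc{Linear Extension Diameter} is solvable in polynomial time if $w\le3$ or $d\le2$, and it is NP-complete otherwise.
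\end{corollary}

There is also a consequence for the drawings discussed in~\cite{FM}. Two linear extensions provide coordinates for a drawing of a poset in the plane. An incomparable pair that is not a reversal then looks comparable in the dominance order, and the diametral pairs are exactly those that minimize the number of such false comparabilities.

\begin{corollary}
Finding a drawing of this kind with the fewest false comparabilities is NP-hard for posets of width at most~$4$ and dimension at most~$3$.
\end{corollary}

\section{Open Problems}

If a poset is given as the intersection of $d\ge2$ linear extensions, then some two of them reverse at least a fraction $2/d$ of its incomparable pairs~\cite{BK}. This yields a constant-factor approximation for every fixed width. Our reduction does not rule out much better approximations, since almost all of the distance in Theorem~\ref{thm_formula} comes from the opposed pairs.

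\begin{open}
Does the linear extension diameter admit a polynomial-time approximation scheme on posets of fixed width?
\end{open}

The posets we construct contain long chains, both in the spacers and in the sides of consecutive vertices. Bounding the height as well as the width would bound the size, but bounding it together with the dimension leaves a real question.

\begin{open}
Is \textsc{Linear Extension Diameter} NP-complete for posets of height~$2$ and dimension~$3$?
\end{open}

\end{document}
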